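\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathscr M}
\newcommand{\OO}{\mathscr O}
\newcommand{\FF}{\mathscr F}
\newcommand{\XX}{\mathscr X}
\newcommand{\UU}{\mathcal U}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Brownian motion on Perelman's manifold: a short proof]
{A short proof of the convergence of Brownian motion on Perelman's manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

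\begin{abstract}
Cabezas-Rivas and Haslhofer proved that Brownian motion and stochastic
parallel transport on Perelman's almost Ricci-flat manifold
$\MM=M\times\mathbb S^N\times I$ converge, after projection and as
$N\to\infty$, to their counterparts for the Ricci flow. We give a short
proof of both theorems by a direct coupling. The projected Brownian motion
solves the equation of parabolic Brownian motion with two extra terms of
size $O(N^{-1/2})$. Along its paths, the two notions of parallel transport
differ by a single stochastic integral of the same size. No compactness
argument and no computation on the frame bundle of $\MM$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic equation can often be recovered from an elliptic one by adding
many variables and letting their number tend to infinity. For the Ricci
flow, the relevant construction is due to Perelman \cite[\S 6]{Per}. Write
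the flow in a backwards time $\tau\in I\subset(0,\infty)$, so that
$\partial_\tau g_\tau=2\Ric$. Let $R$ be its scalar curvature, and let $h$
be the round metric of curvature $\frac1{2N}$ on $\mathbb S^N$. Perelman's
manifold is
\begin{equation}\label{metric}
\MM=M\times\mathbb S^N\times I,\qquad
G=g_\tau+\tau h+\sigma^{-2}d\tau^2,\qquad
\sigma=\Big(\frac N{2\tau}+R\Big)^{-1/2}.
\end{equation}
Its Ricci curvature tends to zero as $N\to\infty$.

Cabezas-Rivas and Haslhofer \cite{CH} showed that this picture is valid on
path space: the projections of Brownian motion and of stochastic parallel
transport on $\MM$ converge to the corresponding objects for the Ricci flow.
They used this to relate Naber's characterization of bounded Ricci curvature
\cite{Na} to the characterization of Ricci flow by Haslhofer and Naber
\cite{HN}.

The purpose of this note is to give a shorter proof of their two convergence
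theorems. The function $\sigma$ in \eqref{metric}, which is of order
$N^{-1/2}$, accounts for both. It is the strength of the noise in the time
direction, and it also bounds the time component of every unit vector.

\subsection{Background on Brownian motion for the Ricci flow}

As in \cite{CH}, let $(M^n,g(t))_{t\in[0,T_1)}$ be a Ricci flow which is
either closed, or complete with bounded curvature. Fix a space-time point
$(x,T)$ with $0<T<T_1$, and a number $\delta>0$ with $T+\delta<T_1$. Set
$\tau=T+\delta-t$, so that $(x,T)$ lies in the slice $\tau=\delta$, and let
\[
I=[\tau_-,\tau_+],\qquad 0<\tau_-<\delta<\tau_+\le T+\delta,\qquad
S=\tau_+-\delta .
\]
We take $N$ so large that $G$ is positive definite. All processes are
stopped when $\tau$ reaches $\partial I$.\footnote{In \cite{CH} the interval
is $[\delta,T]$. This puts the base point on $\partial\MM$, where an absorbed
motion would stay forever, so we leave some room below $\delta$. The case
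$\tau_-=\delta$, with reflection at that end, is treated in
Remark~\ref{reflect}. The choice $\tau_+=T+\delta$ gives $S=T$, and hence
the parabolic Wiener measure on its whole time interval.}
Real Brownian motions are normalized by $dW\,dW=2\,ds$.

Let $\mathfrak p:\OO\to M\times I$ be the bundle of linear isometries
$u:\R^n\to(T_xM,g_\tau)$. It carries Hamilton's space-time connection
\cite{Ham},
\begin{equation}\label{conn}
\nabla_VZ=\nabla^{g_\tau}_VZ,\qquad
\nabla_\tau Z=\partial_\tau Z+\Ric(Z).
\end{equation}
We write $V^*$ for the horizontal lift of a vector $V$, and put
$H_a(u)=(ue_a)^*$ and $D_\tau=(\partial_\tau)^*$. Following \cite{HN} (see
also \cite{ACT,Co}), parabolic horizontal Brownian motion is the solution of
\begin{equation}\label{par}
dU=D_\tau(U)\,ds+\sum_{a=1}^nH_a(U)\circ dW^a,\qquad
U_0=u\in\OO_{(x,T)} .
\end{equation}
It does not explode, because the flow is complete \cite[Theorem~1]{KP}. Its
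time coordinate is $\tau=\delta+s$, that is, $t=T-s$, so it is stopped at
$s=S$. The laws of $U$ and $\mathfrak p(U)$ are the parabolic Wiener measures
$\PP_u^{\pa}$ and $\PP^{\pa}_{(x,T)}$.

\subsection{Main results}

Path spaces $P(\,\cdot\,)$ carry the topology of locally uniform convergence.
Let $\pi:\MM\to M\times I$ be the projection. Start Brownian motion on $\MM$
at a uniformly distributed point of the sphere $\pi^{-1}(x,T)$, and let
$\QQ^N_{(x,T)}$ be the law of its image under $\pi$.

\begin{mainthm}[Convergence of Brownian motion, {\cite[Theorem 1]{CH}}]
\label{T1}
For every $(x,T)$, the measures $\QQ^N_{(x,T)}$ converge weakly to
$\PP^{\pa}_{(x,T)}$ as $N\to\infty$. The limit is therefore carried by
curves along which $t$ decreases at unit speed.
\end{mainthm}

Next, let $\OO\MM$ be the orthonormal frame bundle of $\MM$, and let
$\FF\supset\OO$ be the bundle over $M\times I$ of invertible linear maps
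$\R^n\to T_xM$. For $\mathscr U\in\OO\MM$ set
\[
\Theta(\mathscr U)=\pi^1_*\circ\mathscr U\circ\iota ,
\]
where $\iota:\R^n\to\R^{n+N+1}$ is the inclusion and $\pi^1:\MM\to M$ is the
projection. Given $u\in\OO_{(x,T)}$, start horizontal Brownian motion $\UU$
on $\OO\MM$ at a uniformly distributed point of the compact fibre
$\Theta^{-1}(u)$, and let $\QQ_u^N$ be the law of $\Theta(\UU)$.

\begin{mainthm}[Convergence of stochastic parallel transport,
{\cite[Theorem 2]{CH}}]\label{T2}
For every $u\in\OO_{(x,T)}$, the measures $\QQ^N_u$ converge weakly on
$P(\FF)$ to $\PP_u^{\pa}$ as $N\to\infty$. The limit is therefore carried by
curves of orthonormal frames.
\end{mainthm}

A priori, the motion might explode before it is stopped, or $\Theta(\UU_s)$
might cease to be invertible. The proofs show that these events have
probability tending to zero, so the projected paths may be defined
arbitrarily on them. The proofs also show that the averaging is optional:
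any initial distribution on $\pi^{-1}(x,T)$ or $\Theta^{-1}(u)$ gives the
same limit.

\subsection{Strategy of the proofs}

The argument in \cite{CH} extracts subsequential limits by a tightness
criterion and identifies them through martingale problems. For
Theorem~\ref{T2}, it expands the horizontal Laplacian of $\OO\MM$ in
coordinates, passes to the limit on an auxiliary $\mathrm{GL}_{n+1}$-bundle,
and then shows that the limit lives on $\OO$.

We instead construct all processes on one probability space, and compare
both $U$ and $\Theta(\UU)$ with a third process $U^N$. This is the horizontal
lift of the projected Brownian motion with respect to the connection
\eqref{conn}, so it lives on $\OO$ for every $N$. In Section~\ref{sec2} we
observe that $U^N$ solves \eqref{par} with two small extra terms. Gronwall's
lemma then gives $U^N\to U$, and Theorem~\ref{T1} follows. In
Section~\ref{sec3} we write $\Theta(\UU)=U^NA$ with a matrix process $A$. The
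equation for $A$ is driven only by the time components of the frame vectors,
which are at most $\sigma$. This gives $A\to\id$, and Theorem~\ref{T2}
follows.

Several ingredients come from earlier work. That $\Delta_\MM$ approximates
the heat operator goes back to \cite[\S 6.1]{Per}. Exact expressions for it
appear in \cite[\S 2.4]{CH} and \cite[\S 4]{BR}, and Lemma~\ref{lap}
regroups these into a form suited to Stratonovich calculus. The symbols
\eqref{Gk} below are, up to time reversal, those of the connection of Chow
and Chu \cite{CC}, who obtained it as a limit of Levi-Civita connections;
see also \cite[Proposition~3.1]{CT}. The Gronwall argument is the classical
one for small random perturbations \cite[Chapter~2]{FW}.

\section{A small noise equation on the space-time frame bundle}\label{sec2}

In this section we construct $U^N$ and prove Theorem~\ref{T1}.

\subsection{Preliminaries}\label{prelim}

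Besides It\^o calculus, we use the following textbook facts
\cite[\S\S 1.2, 1.3, 2.3, 3.1, 3.2]{Hsu}.

\begin{enumerate}
\item[(a)] For smooth vector fields $V_j$, the equation
$dZ=V_0\,ds+\sum_{j\ge1}V_j\circ dW^j$ has a unique solution up to
explosion. It is a diffusion with generator $V_0+\sum_{j\ge1}V_j^2$. A
diffusion is determined in law by its generator and its starting point.
\item[(b)] On functions pulled back from $M\times I$, the operator
$\sum_aH_a^2$ acts as $\Delta_{g_\tau}$. On the round sphere,
$\Delta_h=\sum_jP_j^2$, where $P_1,\dots,P_{N+1}$ are the tangential parts of
the coordinate vector fields of $\R^{N+1}$.
\item[(c)] Horizontal Brownian motion on $\OO\MM$ has the law of the
horizontal lift of a Brownian motion $\XX$ on $\MM$. Each vector $v$ of the
lifted frame has unit length and solves, in local coordinates,
\begin{equation}\label{PT}
dv^L=-\Gamma^L_{JK}\,v^K\circ d\XX^J .
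\end{equation}
\end{enumerate}

Since $\sigma=N^{-1/2}\big(\frac1{2\tau}+\frac RN\big)^{-1/2}$, on each
compact subset of $M\times I$ we have
\begin{equation}\label{small}
\sigma\le CN^{-1/2},\qquad |\partial_\tau\log\sigma|\le C,
\end{equation}
with $C$ independent of $N$.

\subsection{Brownian motion on Perelman's manifold}

\begin{lem}\label{lap}
With $\nabla R$ denoting the spatial gradient, viewed as a derivation,
\[
\Delta_\MM=\partial_\tau+\Delta_{g_\tau}+(\sigma\partial_\tau)^2
+\tfrac12\sigma^2\,\nabla R+\tau^{-1}\Delta_h .
\]
\end{lem}

\begin{proof}
The volume density of $G$ is $\sigma^{-1}\omega\sqrt{\det h}$, where
$\omega=\tau^{N/2}\sqrt{\det g_\tau}$. The divergence form of the Laplacian
thus gives
\[
\Delta_\MM f=\frac\sigma\omega\,\partial_\tau(\omega\,\sigma\partial_\tau f)
+\Delta_{g_\tau}f-\langle\nabla\log\sigma,\nabla f\rangle
+\tau^{-1}\Delta_hf .
\]
It remains to insert $\partial_\tau\log\omega=\frac N{2\tau}+R=\sigma^{-2}$
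and $\nabla\log\sigma=-\frac12\sigma^2\nabla R$.
\end{proof}

Take independent Brownian motions $W^0,\dots,W^n$ and
$\widetilde W^1,\widetilde W^2,\dots$, where $W^1,\dots,W^n$ are those in
\eqref{par}. On $\OO\times\mathbb S^N$ we solve
\begin{align}
dU^N&=D_\tau\,ds+\sum_{a=1}^nH_a\circ dW^a
+\sigma D_\tau\circ dW^0+\tfrac12\sigma^2(\nabla R)^*\,ds,
&U^N_0&=u,\label{SDE}\\
dY&=\tau^{-1/2}\sum_{j=1}^{N+1}P_j\circ d\widetilde W^j,
&Y_0&=y.\notag
\end{align}
Equation \eqref{SDE} does not involve $Y$, and it reduces to \eqref{par} if
$\sigma$ is replaced by $0$. Write $\mathfrak p(U^N_s)=(X_s,\tau_s)$, and let
$\zeta$ be the time at which $\tau_s$ reaches $\partial I$ and the process is
stopped. Up to that time,
\begin{equation}\label{proj}
\circ\,dX=\sum_{a=1}^nU^Ne_a\circ dW^a+\tfrac12\sigma^2\nabla R\,ds,\qquad
d\tau=ds+\sigma\circ dW^0 .
\end{equation}

\begin{prop}\label{isBM}
The process $\XX=(X,Y,\tau)$ is Brownian motion on $\MM$, started at the
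point of $\pi^{-1}(x,T)$ with spherical coordinate $y$.
\end{prop}

\begin{proof}
By (a) and (b), the generator of $(U^N,Y)$ is
$\mathcal L^N+\tau^{-1}\Delta_h$, where
\[
\mathcal L^N=D_\tau+\sum_{a=1}^nH_a^2+(\sigma D_\tau)^2
+\tfrac12\sigma^2(\nabla R)^* .
\]
By (b) and Lemma~\ref{lap}, it acts as $\Delta_\MM$ on functions pulled back
from $\MM$. The fibres of $\OO$ are compact, so $(U^N,Y)$ and $\XX$ have the
same lifetime.
\end{proof}

\subsection{Convergence of the frames}

Embed $\OO$ properly in some $\R^d$, with Euclidean norm $|\cdot|$. For
$\Lambda>|u|$ define the stopping time
\[
\rho=(S+1)\wedge
\inf\big\{s:\ |U_s|\ge\Lambda\ \text{ or }\ |U^N_s|\ge\Lambda+1\big\}.
\]
Up to time $\rho$, both processes stay in the compact set
$\mathscr K=\OO\cap\{|\cdot|\le\Lambda+1\}$. From now on, constants $C$ may
depend on $\Lambda$, but not on $N$. We first compare the times $\zeta$ and
$S$ at which the two processes are stopped.

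\begin{lem}\label{clock}
$\E\,|\rho\wedge\zeta-\rho\wedge S|\le CN^{-1/2}$.
\end{lem}

\begin{proof}
Let $r=\rho\wedge\zeta$ and $\mu=\sup_{s\le r}|\tau_s-\delta-s|$. In It\^o
form, \eqref{proj} reads
$d\tau-ds=\sigma\,dW^0+\sigma\,\partial_\tau\sigma\,ds$. Hence
$\E\mu^2\le C/N$, by \eqref{small} and Doob's inequality.

From $\tau_r\le\tau_+$ we get $r\le S+\mu$, and so $r\le\rho\wedge S+\mu$. If
$\mu<\delta-\tau_-$, then $\tau_r>\tau_-$. In that case either $r=\rho$ or
$\tau_r=\tau_+$, and both alternatives give $r\ge\rho\wedge S-\mu$. If
$\mu\ge\delta-\tau_-$, then $|r-\rho\wedge S|\le S+1\le C\mu$. Thus
$|r-\rho\wedge S|\le C\mu$ in all cases.
\end{proof}

\begin{thm}\label{frames}
As $N\to\infty$, we have $\sup_{s\ge0}|U^N_s-U_s|\to0$ in probability.
Moreover,
\begin{equation}\label{good}
\lim_{\Lambda\to\infty}\ \liminf_{N\to\infty}\ \PP[\zeta<\rho=S+1]=1 .
\end{equation}
\end{thm}

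\begin{proof}
With $W=(W^0,\dots,W^n)$, the It\^o equations of the two processes in $\R^d$
are
\[
dU^N=\mathbf 1_{s<\zeta}\big(b^N(U^N)\,ds+c^N(U^N)\,dW\big),\qquad
dU=\mathbf 1_{s<S}\big(b(U)\,ds+c(U)\,dW\big).
\]
Here $b^N$ is $\mathcal L^N$ applied to the inclusion $\OO\to\R^d$, the matrix
$c^N$ has columns $\sigma D_\tau,H_1,\dots,H_n$, and $b,c$ are obtained by
replacing $\sigma$ with $0$. The maps $b,c$ are smooth, hence bounded and
Lipschitz on $\mathscr K$. By \eqref{small},
$|b^N-b|+|c^N-c|\le CN^{-1/2}$ on $\mathscr K$. So for $s\le\rho$ the squared
difference between the coefficients of the two equations is at most
\[
C\big(|U^N_s-U_s|^2+N^{-1}+|\mathbf 1_{s<\zeta}-\mathbf 1_{s<S}|\big).
\]
The last summand has integral $|\rho\wedge\zeta-\rho\wedge S|$ over
$[0,\rho]$. Put $\phi(s)=\E\sup_{r\le s\wedge\rho}|U^N_r-U_r|^2$. The
inequalities of Doob and Cauchy--Schwarz, together with Lemma~\ref{clock},
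give $\phi(s)\le CN^{-1/2}+C\int_0^s\phi$ for $s\le S+1$. By Gronwall's
lemma,
\begin{equation}\label{gronwall}
\E\sup_{s\le\rho}|U^N_s-U_s|^2\le CN^{-1/2}.
\end{equation}

If $\sup_s|U_s|<\Lambda$ and $\sup_{s\le\rho}|U^N_s-U_s|<1$, then
$\rho=S+1$. If in addition $|\rho\wedge\zeta-\rho\wedge S|<1$, then
$\zeta<\rho$. By Markov's inequality,
\[
\PP[\zeta<\rho=S+1]\ \ge\ \PP\big[\sup\nolimits_s|U_s|<\Lambda\big]-CN^{-1/2}.
\]
This proves \eqref{good}, since $U$ does not explode. On the event in
\eqref{good} both processes are constant after time $\rho$, so the first
assertion follows from \eqref{gronwall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{isBM}, the process $\mathfrak p(U^N)=\pi(\XX)$ is the
projection of Brownian motion on $\MM$. It does not depend on $y$, so its law
is $\QQ^N_{(x,T)}$. By Theorem~\ref{frames} it converges in probability, and
hence in law, to $\mathfrak p(U)$.
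\end{proof}

\section{Comparison of the two parallel transports}\label{sec3}

We now compare $U^N$ with parallel transport for the metric $G$, and prove
Theorem~\ref{T2}.

\subsection{The connection of Perelman's metric}

Use indices $i,j,k$ on $M$, indices $\alpha,\beta$ on $\mathbb S^N$, and the
index $0$ for $\tau$. Since $G$ is block diagonal, its Christoffel symbols
can be read off from \eqref{metric}. Up to symmetry, the only ones with upper
index $k$ or $0$ that can be nonzero are
\begin{gather}
\Gamma^k_{ij}={}^{g_\tau}\Gamma^k_{ij},\qquad
\Gamma^k_{i0}=R^k_i,\qquad
\Gamma^k_{00}=-\tfrac12\nabla^kR,\label{Gk}\\
\Gamma^0_{ij}=-\sigma^2R_{ij},\quad
\Gamma^0_{\alpha\beta}=-\tfrac12\sigma^2h_{\alpha\beta},\quad
\Gamma^0_{i0}=\tfrac12\sigma^2\nabla_iR,\quad
\Gamma^0_{00}=-\partial_\tau\log\sigma .\label{G0}
\end{gather}
The first two symbols in \eqref{Gk} are exactly those of the connection
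\eqref{conn}.

\begin{lem}\label{unit}
If $v,v'$ are $G$-unit vectors at a point of $\MM$ over
$\mathfrak p(\mathscr K)$, then
\[
|d\tau(v)|\le CN^{-1/2}\qquad\text{and}\qquad
|\Hess_G\tau\,(v,v')|\le CN^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{metric}, the components of a unit vector along $M$, $\mathbb S^N$
and $I$ have lengths at most $1$, $\tau^{-1/2}$ and $\sigma$, when measured
with $g_\tau$, $h$ and $d\tau^2$. So by \eqref{G0} each block of
$\Hess_G\tau\,(v,v')=-\Gamma^0_{JK}v^Jv'^K$ carries at least two factors of
$\sigma$. Now apply \eqref{small}.
\end{proof}

\subsection{The comparison estimate}

Let $\mathscr U$ be any random element of $\Theta^{-1}(u)$ which is
independent of the driving Brownian motions. Construct $\XX$ as above, taking
for $y$ the spherical coordinate of the foot point of $\mathscr U$. Let $\UU$
be the horizontal lift of $\XX$ to $\OO\MM$ with $\UU_0=\mathscr U$. By
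Proposition~\ref{isBM} and (c), it is horizontal Brownian motion. Both
$\Theta(\UU_s)$ and $U^N_s$ map $\R^n$ to $T_{X_s}M$, so we can define
$n\times n$ matrices $A_s$ by
\[
\Theta(\UU_s)=U^N_sA_s,\qquad A_0=\id .
\]

\begin{thm}\label{compare}
$\E\sup_{s\le\rho}|A_s-\id|^2\le C/N$.
\end{thm}

\begin{proof}
Fix a unit vector $e\in\R^n$ and let $v=\UU\iota e$. Denote its spatial
component by $w=\pi^1_*v=U^NAe$, and its time component by $\eta=d\tau(v)$.
All processes are constant after $\zeta$, so we may work on
$[0,\rho\wedge\zeta]$.

\smallskip
\noindent{\bf Step 1.} {\it The equation for $A$.}
By \eqref{Gk}, the spatial part of \eqref{PT} is
\[
dw^k+\Gamma^k_{ij}w^j\circ dX^i+R^k_jw^j\circ d\tau
=-\eta\,\big(R^k_i\circ dX^i-\tfrac12\nabla^kR\circ d\tau\big).
\]
The left hand side is the covariant differential of $w$ for the connection
\eqref{conn}. The frame $U^N$ is parallel for this connection, because all
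vector fields in \eqref{SDE} are horizontal. By the product rule, the left
hand side therefore equals $U^N\circ d(Ae)$. Hence $d(Ae)=-\eta\circ dm$,
where $m$ is the $\R^n$-valued semimartingale
\[
m_s=\int_0^s(U^N)^{-1}\big(\Ric(\circ\,dX)-\tfrac12\nabla R\circ d\tau\big).
\]
In It\^o form,
\begin{equation}\label{Aeq}
A_se-e=-\int_0^s\eta\,dm-\tfrac12[\eta,m]_s .
\end{equation}

\smallskip
\noindent{\bf Step 2.} {\it The process $m$ has bounded coefficients.}
Inserting \eqref{proj} gives
$dm=f(U^N)\,ds+\sum_{a=0}^nf_a(U^N)\circ dW^a$, where for $z\in\OO$ and
$1\le a\le n$,
\begin{gather*}
f_a(z)=z^{-1}\Ric(ze_a),\qquad f_0(z)=-\tfrac12\sigma\,z^{-1}\nabla R,\\
f(z)=\tfrac12z^{-1}\big(\sigma^2\Ric(\nabla R)-\nabla R\big).
\end{gather*}
The It\^o drift of $m$ is $f+\sigma D_\tau f_0+\sum_{a\ge1}H_af_a$. By
\eqref{small}, this drift and $f_0,\dots,f_n$ are bounded on $\mathscr K$,
uniformly in $N$.

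\smallskip
\noindent{\bf Step 3.} {\it Both terms in \eqref{Aeq} are small.}
Since $v$ is a unit vector, Lemma~\ref{unit} gives $|\eta|\le CN^{-1/2}$. By
Step~2 and Doob's inequality,
\[
\E\sup_{s\le\rho}\Big|\int_0^s\eta\,dm\Big|^2\le C/N .
\]
The time part of \eqref{PT} is $d\eta=\Hess_G\tau\,(\circ\,d\XX,v)$. Since
$d[\XX^J,\XX^K]=2G^{JK}ds$, Lemma~\ref{unit} yields
\[
d[\eta,\eta]=2\,|\Hess_G\tau\,(\,\cdot\,,v)|_G^2\,ds\le CN^{-2}\,ds .
\]
By Step~2 and the Kunita--Watanabe inequality, $|[\eta,m]_s|\le C/N$ for
$s\le\rho$. Inserting both bounds into \eqref{Aeq} for $e=e_1,\dots,e_n$
proves the theorem.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\mathscr U$ uniformly distributed on $\Theta^{-1}(u)$, so that
$\Theta(\UU)=U^NA$ has law $\QQ^N_u$. The process $A$ is constant after
$\zeta$. Hence Theorem~\ref{compare} and \eqref{good} show that
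$\sup_{s\ge0}|A_s-\id|\to0$ in probability. In particular, $U^NA$ is a path in
$\FF$ with probability tending to one. By Theorem~\ref{frames} and the
continuity of the map $\OO\times\mathrm{GL}_n\to\FF$, $(z,A)\mapsto zA$, we
conclude that $U^NA\to U$ in probability in $P(\FF)$. The law of $U$ is
$\PP^{\pa}_u$, and the theorem follows.
\end{proof}

\begin{rem}\label{reflect}
Both theorems also hold for $\tau_-=\delta$, if the motion is reflected at
$\tau=\delta$ and stopped at $\tau=\tau_+$. Since $\partial_\tau$ is normal
to $\partial\MM$, this motion is obtained by adding $D_\tau\,d\ell$ to
\eqref{SDE}, where $\ell$ is continuous, nondecreasing, and grows only when
$\tau_s=\delta$ (see \cite[\S\S III.4, IV.7]{IW}). With
$\kappa_s=\int_0^s\sigma\circ dW^0$, Skorokhod's formula gives
\[
\ell_s=\max_{r\le s}(-r-\kappa_r)\le\max_{r\le s}|\kappa_r|
\qquad(s\le\zeta).
\]
Thus $\E\,\ell_\rho^2\le C/N$, and still $\E\mu^2\le C/N$ in
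Lemma~\ref{clock}, where now only the end $\tau_+$ has to be considered. The
new term contributes at most $C\ell_\rho$ to $|U^N-U|$ and to the total
variation of the drift of $m$, and it does not affect quadratic variations.
So \eqref{gronwall} and Theorem~\ref{compare} remain valid, and the rest is
unchanged.
\end{rem}

\end{document}
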